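\documentclass[12pt,a4paper]{article}
\usepackage{geometry,amsthm,amsmath,amssymb,natbib,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mS}{\mathcal S}
\newcommand{\mN}{\mathcal N}
\newcommand{\whS}{\widehat S}
\newcommand{\whk}{\widehat k}
\newcommand{\whu}{\widehat u}
\newcommand{\Pb}{\overline\Phi}

\title{On the error control of locally simultaneous inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Locally simultaneous inference corrects for data-driven selection by paying only for the questions that could have been selected for data near those observed. Its notion of nearness, however, comes from a confidence region for the whole data distribution. It therefore widens with the dimension and often takes in every question. Can the neighborhood be made independent of the dimension? We show that it can, for every selection rule and every family of valid tests or confidence sets. For Gaussian data, a Bonferroni correction for $k$ questions, at overall level $\alpha/(1+2\alpha)$, controls the error at level $\alpha$ when at most $k$ questions can be selected within a Euclidean distance of order $\sqrt{\log(k/\alpha)}$. For $n$ independent observations with arbitrary distributions, it is enough to consider changing a number of observations of order $\sqrt{n\log(k/\alpha)}$. The total number of questions plays no role. We recast selection as a multiple testing problem and construct e-values from step-function calibrators whose steps are switched off where many questions are nearby. The e-Closure principle then also gives simultaneous false discovery rate control. Both radii have the optimal order, and we find the optimal leading constant in the Gaussian case. We also show that the Bonferroni correction cannot be replaced by the local maximum-statistic correction.
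\end{abstract}

\section{Introduction}\label{sec:intro}

Researchers often let the data decide which questions to ask: which treatment to report, which regression model to fit, or which predictor to evaluate. Tests and confidence intervals that ignore this step can be badly wrong. Simultaneous inference \citep{berk} restores validity by correcting for every question that might ever be asked. Conditional inference \citep{lee} corrects for the selection that was made, but it needs a tractable selection event, and its intervals can have infinite expected length \citep{kl}.

\citet{lsi} proposed an attractive intermediate method, called locally simultaneous inference. It collects the questions that the selection rule would ask for data sets close to the observed data $Y$, and corrects for those only. It applies to any rule $\whS$, leaves the selection unchanged, and guarantees
\[
P\big(\theta_s\in C_s\text{ for all }s\in\whS(Y)\big)\ge1-\alpha ,
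\]
where $\theta_s$ is the target of question $s$ and $C_s$ is its confidence set.

The method is only as local as its notion of closeness, which is derived from a region that contains the entire data set with high probability. Such a region has Euclidean diameter at least of order $\sqrt D$ for Gaussian data in $\R^D$. For $n$ continuous observations, it contains data sets that differ in every observation. Even for picking the largest of $m$ independent Gaussian estimates, the method retains every candidate within about $4\sqrt{2\log m}$ standard errors of the winner. The global multiplicity thus leaves the critical value and reappears in the neighborhood. Whether this is unavoidable has, to our knowledge, remained open. Let $K(Y,r)$ be the number of questions that can be selected within distance $r$ of $Y$. We consider two problems.
\begin{itemize}
\item[1.] \textbf{Simultaneous coverage:} Are there radii $r_k$, depending neither on the dimension of the observations nor on the rule or the number of questions, such that a Bonferroni correction for
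\[
\whk=\min\{k:K(Y,r_k)\le k\}
\]
questions is valid for every rule? If so, how small can they be?
\item[2.] \textbf{False discovery rate control:} Can such local counts also be used to control the false discovery rate (FDR) and the false coverage rate (FCR), with no assumption on the dependence among the tests?
\end{itemize}

Several earlier methods adapt to the difficulty of the selection. Hybrid intervals \citep{akm} truncate conditional intervals by a global simultaneous bound. The zoom correction \citep{zoom} is designed for the winner and related targets. In learning theory, the self-bounding algorithms of \citet{freund} count the outputs that are reachable when the answers to statistical queries are perturbed. Shell bounds \citep{lm} and local Rademacher bounds \citep{kol} emphasize the near-minimizers of the empirical risk, but also involve the rest of the class. The distance to an unstable data set is central to several differentially private algorithms \citep{dl,chs}, and privacy yields valid inference after selection \citep{rrst,zj}. That route randomizes the selection and reduces the level by a factor exponential in a stability parameter.

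\subsection{Our contributions}

We answer both questions affirmatively, for Gaussian data and for independent observations with arbitrary distributions.

Both answers rest on a local union bound. For the second problem, we combine it with the approach that \citet{lg} developed for invariant causal prediction. They recast that method as a multiple testing problem, converted its p-values into e-values, and applied the e-Closure principle of \citet{xu}. Their calibrators are step functions, designed so that no part of the unit integral budget is spent on values that cannot change a decision. We carry this idea over to selection, where the budget also has to be shared among questions. A fixed calibrator must share it among all of them. We let each step be active only where few questions are nearby, so that distant questions can reuse the same budget. The local union bound (Theorem~\ref{thm:union}) shows that this reuse is legitimate. The e-Closure principle then solves the second problem (Theorem~\ref{thm:fdr}).

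For the first problem, we show that essentially one value of $k$ matters under any given distribution, and we apply the local union bound directly to it. The result is the ordinary Bonferroni correction for $\whk$ questions at level $\alpha/(1+2\alpha)$ (Theorem~\ref{thm:bonf}). The radii have order $\sqrt{\log(k/\alpha)}$ for Gaussian data and $\sqrt{n\log(k/\alpha)}$ for $n$ independent observations.

We also determine the limits of the approach. Neither order can be reduced. In the Gaussian case the critical radius, as $\alpha\to0$, is $\sqrt2$ times the critical value (Proposition~\ref{prop:radius}). If the Bonferroni correction is replaced by the exact quantile of the local maximum statistic, a radius of order $\sqrt D$ becomes necessary (Proposition~\ref{prop:max}).

As a preview, consider the largest of $10^6$ independent Gaussian estimates with unit variance, and let $\alpha=0.05$. Suppose that the top two are nearly tied and that all others trail the winner by more than $8.2$. The Bonferroni interval has half-width $5.45$. The screening step of \citet{lsi} discards only candidates that trail by more than $21$. Theorem~\ref{thm:fdr} gives a half-width of at most $3.08$, and neither $8.2$ nor $3.08$ depends on the number of candidates.

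Section~\ref{sec:recap} reviews locally simultaneous inference. Section~\ref{sec:form} gives the multiple testing formulation and the local union bound. Sections~\ref{sec:fdr} and~\ref{sec:bonf} treat FDR control and the Bonferroni correction. Section~\ref{sec:opt} contains lower bounds and examples, and Section~\ref{sec:disc} discusses what remains open. The proofs are in the supplementary material.

\section{A brief recap of locally simultaneous inference}\label{sec:recap}

The data $Y$ have an unknown distribution $P$. There is a countable set $\mS$ of questions. A selection rule maps each data set $y$ to a finite set $\whS(y)\subseteq\mS$, possibly empty. We assume only that each set $\{y:s\in\whS(y)\}$ is Borel.

Fix $\nu\in(0,\alpha)$, and for each $Q$ in the model choose a region $A_Q$ with $Q(A_Q)\ge1-\nu$. The method of \citet{lsi} has two steps:
\begin{itemize}
\item[(i)] Form the set of plausible questions
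\[
\whS^+=\bigcup_{Q:\,Y\in A_Q}\ \bigcup_{y\in A_Q}\whS(y).
\]
\item[(ii)] Report confidence sets for $\whS(Y)$ with a simultaneous correction for $\whS^+$ at level $\alpha-\nu$. The correction must be monotone in the set of questions.
\end{itemize}
On the event $Y\in A_P$, the fixed set $\bigcup_{y\in A_P}\whS(y)$ contains $\whS(Y)$ and is contained in $\whS^+$. This proves validity. The argument needs $A_P$ to be large: two independent data sets both lie in it with probability at least $(1-\nu)^2$. The neighborhoods we use are much smaller, and in general they do not contain a fixed set of likely questions.

\section{A multiple testing formulation of selection}\label{sec:form}

We work in two models, each with a metric $d$.
\begin{itemize}
\item[(G)] $Y\sim N(\mu,I_D)$ with unknown $\mu\in\R^D$, and $d$ is the Euclidean distance.
\item[(I)] $Y=(Y_1,\dots,Y_n)$ has independent components with arbitrary unknown distributions on Polish spaces, and $d(y,y')=|\{i:y_i\ne y_i'\}|$.
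\end{itemize}
The local count is
\[
K(y,r)=\big|\{s\in\mS:s\in\whS(y')\text{ for some }y'\text{ with }d(y,y')\le r\}\big|,
\]
which may be infinite.

To each question $s$ we attach a hypothesis $H_s$ and a p-value $p_s$, a Borel function of $Y$. Let $\mN$ be the set of true hypotheses, so that $P(p_s\le u)\le u$ for all $s\in\mN$ and $u\in(0,1)$. These p-values take no account of the selection and may be arbitrarily dependent.

Confidence statements are a special case. Suppose that $p_s(\theta)$ is a p-value for $\theta_s=\theta$, and put $C_s(u)=\{\theta:p_s(\theta)>u\}$. Then $C_s(u)$ misses its target exactly when $p_s(\theta_s)\le u$. Every statement about false rejections thus becomes a statement about miscoverage on taking $p_s=p_s(\theta_s)$ and $\mN=\mS$.

Write $\Pb=1-\Phi$ for the standard normal tail and $z_u=\Pb^{-1}(u)$. For $u,\delta\in(0,1/2]$, define
\[
\rho(u,\delta)=
\begin{cases}
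z_u+z_\delta&\text{in model (G)},\\[2pt]
1+\sqrt{n/2}\,\big\{\sqrt{\log(1/u)}+\sqrt{\log(1/\delta)}\big\}&\text{in model (I)}.
\end{cases}
\]
Let $A^r=\{y:d(y,y')\le r\text{ for some }y'\in A\}$. The following proposition says that enlarging a small set by $\rho(u,\delta)$ multiplies its probability by nearly $1/u$, however small the set is.

\begin{proposition}\label{prop:expand}
In both models, every compact set $A$ satisfies
\[
P\big(A^{\rho(u,\delta)}\big)\ge(1-\delta)\min\{1,P(A)/u\}.
\]
\end{proposition}

In model (G) this is a consequence of the Gaussian isoperimetric inequality. In model (I) we derive it from the bounded differences inequality by a stopping argument, in the spirit of the online tampering arguments of \citet{emm}.

Throughout, $a$ is a positive integer in model (G) and $a=1$ in model (I). Put $\lambda_a=\sqrt{2+2/a}$, so that $\lambda_1=2$.

\begin{theorem}[Local union bound]\label{thm:union}
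For every selection rule, every integer $k\ge1$ and all $u,\delta\in(0,1/2]$,
\[
\sum_{s\in\mN}P\Big(s\in\whS(Y),\ p_s\le u,\ K\big(Y,\lambda_a\rho(u,\delta)\big)\le k\Big)\le\frac{aku}{1-\delta}.
\]
\end{theorem}

The idea is to enlarge each of the events on the left. Its probability grows by a factor of at least $(1-\delta)/u$, while the condition on $K$ prevents more than $ak$ of the enlarged events from overlapping. A volume count of the same kind, with the Brunn--Minkowski inequality, gives lower bounds for rounding schemes \citep{vw}. The constant $\lambda_a$ comes from the simplex bound for spherical codes \citep{rankin}.

\section{Bringing (simultaneous) FDR control to selected questions}\label{sec:fdr}

\subsection{The e-Closure principle and p-to-e calibrators}

An e-collection is a family of nonnegative random variables $(e_S)_{S\subseteq\mS}$ with $\E e_{\mN}\le1$. The e-Closure principle \citep{xu} admits every finite set $R$ such that
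\begin{equation}\label{eq:closure}
e_S\ge\frac1\alpha\,\frac{|R\cap S|}{\max\{1,|R|\}}\qquad\text{for all }S\subseteq\mS .
\end{equation}
Taking $S=\mN$ shows that the largest false discovery proportion among the admitted sets has expectation at most $\alpha$. The user may therefore choose among them after seeing the data.

A p-to-e calibrator is a nonincreasing function $f\ge0$ with $\int_0^1f\le1$. With $m$ questions, a standard choice is $e_S=m^{-1}\sum_{s\in S}f(p_s)$. The factor $m^{-1}$ is the global price that we want to avoid.

\subsection{Gated step calibrators}

We take $e_S=\sum_{s\in S}e_s$. Condition \eqref{eq:closure} then holds if $e_s\ge1/(\alpha|R|)$ for every $s\in R$. Only the values $1/(\alpha\ell)$, $\ell=1,2,\dots$, matter for this condition. Following \citet{lg}, we place the steps of the calibrator on such values, using those for which $\ell$ is a power of two.

Choose weights $v_{ij}\ge0$, for integers $0\le i\le j$, with sum at most one. For each pair with $v_{ij}>0$, put
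\[
u_{ij}=\frac{\alpha\,2^{i-j}v_{ij}}{2a},\qquad r_{ij}=\lambda_a\,\rho(u_{ij},1/2).
\]
We call step $(i,j)$ \emph{open} if $K(Y,r_{ij})\le2^j$. Define
\begin{equation}\label{eq:e}
e_s=\ind\{s\in\whS(Y)\}\ \sup_{(i,j)\text{ open}}\frac{\ind\{p_s\le u_{ij}\}}{\alpha2^i},
\end{equation}
with the value zero if no step is open. No factor involving $|\mS|$ appears.

\begin{proposition}\label{prop:e}
We have $\sum_{s\in\mN}\E e_s\le1$. Hence $e_S=\sum_{s\in S}e_s$ is an e-collection.
\end{proposition}

For $\ell\ge1$, let $\whu(\ell)$ be the largest $u_{ij}$ over the open steps with $2^i\le\ell$. If there is no such step, put $\whu(\ell)=-\infty$, so that nothing is rejected and the confidence sets are the whole parameter space.

\begin{theorem}\label{thm:fdr}
Let $\alpha\in(0,1)$. The following hold for every selection rule, in both models.
\begin{itemize}
\item[(i)] Let $\mathcal R$ consist of the empty set and all nonempty $R\subseteq\whS(Y)$ with $p_s\le\whu(|R|)$ for every $s\in R$. Then
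\[
\E\Big[\max_{R\in\mathcal R}\frac{|R\cap\mN|}{\max\{1,|R|\}}\Big]\le\alpha .
\]
\item[(ii)] The confidence sets $C_s(\whu(|\whS(Y)|))$, $s\in\whS(Y)$, have FCR at most $\alpha$. That is, the expected proportion of them that miss their targets is at most $\alpha$.
\item[(iii)] Rejecting the selected hypotheses with $p_s\le\whu(1)$ controls the familywise error rate at level $\alpha$.
\end{itemize}
\end{theorem}

For FDR control one can take $a=1$ and $v_{ij}=1/\{(j+1)^2(j+2)\}$. With $k$ nearby questions and $\ell$ rejections, the threshold is then $\alpha\ell/k$ up to a factor of order $\log^3(2k)$. This is a local counterpart of the procedures of \citet{by01,by05} for arbitrary dependence. Once Proposition~\ref{prop:e} is available, the passage to error control is the one used by \citet{wr} and \citet{xwr}.

\begin{remark}\label{rem:sharp}
If only (iii) is wanted, take $v_{0j}=1/\{(j+1)(j+2)\}$ and all other weights zero. In model (G), choose $a=\lceil\log(1/\alpha)\rceil$ and write $k=2^j$. As $\alpha\to0$, uniformly in $j$,
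\[
z_{u_{0j}}=(1+o(1))\sqrt{2\log(k/\alpha)},\qquad r_{0j}=(\sqrt2+o(1))\,z_{u_{0j}} .
\]
So we obtain the Bonferroni critical value to first order, at a radius of $\sqrt2+o(1)$ times that value.
\end{remark}

\section{Bringing the Bonferroni level to selected questions}\label{sec:bonf}

Dividing the budget among the steps costs logarithmic factors in the level. For familywise error control this cost can be removed. If the local count is at most $k$ on a set that is not too small, then concentration of measure makes it at most $k$, at a smaller radius, with probability close to one. The first value of $k$ for which this happens can therefore be given almost the entire budget. This value depends on the unknown $P$, but it enters only the proof.

Put $\beta=\alpha/(1+2\alpha)$ and, for $k\ge1$,
\[
\varepsilon_k=\frac{\beta^2}{2k^2},\qquad
r_k=2\rho(\beta/k,\beta)+\rho(\varepsilon_k,\varepsilon_k),\qquad
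\whk=\min\{k\ge1:K(Y,r_k)\le k\}.
\]
If no such $k$ exists, we set $\whk=\infty$ and reject nothing.

\begin{theorem}[Local Bonferroni correction]\label{thm:bonf}
Let $\alpha\in(0,1)$. For every selection rule, in both models,
\[
P\big(\whk<\infty\text{ and }p_s\le\beta/\whk\text{ for some }s\in\whS(Y)\cap\mN\big)\le\alpha .
\]
In particular, the sets $C_s(\beta/\whk)$, $s\in\whS(Y)$, cover their targets simultaneously with probability at least $1-\alpha$. The radii satisfy
\[
r_k\le11\sqrt{\log(k/\beta)}\ \text{ in model (G)},\qquad
r_k\le3+6\sqrt{n\log(k/\beta)}\ \text{ in model (I)}.
\]
\end{theorem}

Since $\whk\le|\mS|$, the procedure is never more conservative than the global Bonferroni correction at level $\beta$. In Theorems~\ref{thm:fdr} and~\ref{thm:bonf} the count may be replaced by any upper bound, because this can only remove rejections.

\begin{remark}
No finite radii allow $\beta=\alpha$. Let $Y\sim N(0,1)$, $p_1=\Phi(Y)$ and $p_2=\Pb(Y)$. Select question $1$ if $Y<b$ and question $2$ otherwise. For large $b$, we have $\whk=1$ on $\{p_1\le\alpha\}$, and $p_2\le\alpha/2\le\alpha/\whk$ on $\{Y\ge b\}$. The error probability is then $\alpha+\Pb(b)$.
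\end{remark}

\section{Lower bounds and examples}\label{sec:opt}

\subsection{Lower bounds}

The factor $k$ in Theorem~\ref{thm:union} is needed even with $k$ questions in total, because their rejection events may be disjoint and the rule may select the one that occurs. The next result concerns the radius.

\begin{proposition}\label{prop:radius}
Let $r=\lambda z_u$ with $0<\lambda<\sqrt2$ in model (G), or $r=\lambda\sqrt n\,z_u$ with $0<\lambda<1/2$ in model (I). There is $\kappa>0$, depending only on $\lambda$ and the model, with the following property. For every sufficiently small $u$, there are a dimension $D$ or a sample size $n$, a distribution, a selection rule and valid p-values for true hypotheses such that
\[
P\big(K(Y,r)=1\text{ and }p_s\le u\text{ for some }s\in\whS(Y)\big)\ge u^{1-\kappa}.
\]
\end{proposition}

In model (G), Theorem~\ref{thm:union} with $\delta=1/2$ bounds the same probability by $2au$ whenever $\lambda\ge\lambda_a$. Since $\lambda_a\downarrow\sqrt2$, the threshold is exactly $\sqrt2$, and the radius in Remark~\ref{rem:sharp} is optimal to first order. In model (I), the two results determine the order $\sqrt{n\log(1/u)}$.

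For linear targets, \citet{lsi} can use the exact quantile of the maximum statistic over the plausible questions. One might hope to keep this refinement with our small neighborhoods. That is impossible. In model (G), identify questions with unit vectors $s$, with targets $\langle s,\mu\rangle$. Let $q_\gamma(y,r)$ be the $(1-\gamma)$-quantile of $\max_s|\langle s,\xi\rangle|$, where $\xi\sim N(0,I_D)$ and the maximum is over the questions selectable within distance $r$ of $y$.

\begin{proposition}\label{prop:max}
For each $D$ there is a rule that selects one vector $\widehat s$ from a finite set such that, at $\mu=0$ and for every fixed $\gamma\in(0,1)$,
\[
P\big(|\langle\widehat s,Y-\mu\rangle|\le q_\gamma(Y,\sqrt D/3)\big)\longrightarrow0\qquad(D\to\infty).
\]
\end{proposition}

\subsection{Three examples}

\paragraph{Inference on the winner}
Let $X_1,\dots,X_m$ be jointly Gaussian with unknown means, variances at most one and arbitrary unknown correlations. Write $X=\theta+BY$, where $Y$ is standard Gaussian and the rows of $B$ have norm at most one. Moving $Y$ by $r$ moves each $X_j$ by at most $r$. For the rule that selects the largest coordinate, we thus have the observable bound
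\[
K(Y,r)\le\big|\{j:X_j\ge\max_lX_l-2r\}\big|.
\]
For identity covariance, $2r$ can be replaced by $\sqrt2\,r$. The preview in Section~\ref{sec:intro} uses this bound with $a=1$ and $v_{01}=1/6$. These give $u_{01}=\alpha/24$, $\sqrt2\,r_{01}\approx8.10$ and $z_{u_{01}/2}\approx3.08$.

The gain over the original method is unbounded. Take identity covariance and fix $k$ and $b$. Let $k$ of the means lie in $[\sqrt{2\log m}+b,\,2\sqrt{2\log m}]$ and let the rest be zero. As $m\to\infty$, the other coordinates stay below $\sqrt{2\log m}$ with probability tending to one. Hence $\whk\le k$ with probability at least $\Phi(b-\sqrt2\,r_k)-o(1)$, and our half-width is then at most $z_{\beta/(2k)}$. On the other hand, every coordinate lies within $(3+o_P(1))\sqrt{2\log m}$ of the winner. The screening margin of \citet{lsi} is $(4+o(1))\sqrt{2\log m}$, so their method keeps all candidates and has half-width $(1+o(1))\sqrt{2\log m}$.

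\paragraph{Empirical risk minimization}
Consider $n$ independent and identically distributed observations, a loss with values in $[0,1]$, and any countable class of predictors. Write $L$ and $L_n$ for the risk and the empirical risk. Suppose that the rule returns a minimizer $\widehat h$ of $L_n$, and let
\[
N(t)=\big|\{h:L_n(h)\le L_n(\widehat h)+t\}\big|.
\]
Changing $r$ observations changes each empirical risk by at most $r/n$, so $K(Y,r)\le N(2r/n)$. Apply Theorem~\ref{thm:bonf} to the p-values from Hoeffding's inequality. With probability at least $1-\alpha$,
\[
|L(\widehat h)-L_n(\widehat h)|\le\sqrt{\frac{\log(2k/\beta)}{2n}}
\quad\text{for every $k$ with}\quad
N\Big(\frac6n+12\sqrt{\frac{\log(k/\beta)}n}\Big)\le k .
\]
Only the empirical near-minimizers enter this bound. No bound on the size or the complexity of the class is required.

\paragraph{The Lasso}
In model (G), let the design have columns $x_j$ of unit length, and fit the Lasso with a fixed penalty $\tau$. The questions are the least-squares coefficients of the selected model, indexed by pairs $(j,M)$ with $j\in M$. The Lasso residual $w(y)$ is the projection of $y$ onto the convex set $\{w:\max_j|\langle x_j,w\rangle|\le\tau\}$, so it is $1$-Lipschitz. An active variable satisfies $|\langle x_j,w(y)\rangle|=\tau$. Therefore
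\[
K(Y,r)\le b\,2^{b-1},\qquad b=\big|\{j:|\langle x_j,w(Y)\rangle|\ge\tau-r\}\big|.
\]
This bound is read off from a single fit. It involves neither the number of columns nor any eigenvalue condition.

\section{Discussion}\label{sec:disc}

We have shown that selection can be paid for locally. The relevant neighborhood has the size of the fluctuations of a single statistic, rather than those of the whole data set. The proofs use the model only through Proposition~\ref{prop:expand} and the geometry of the metric, so they apply to any model with a similar expansion property.

The two constructions serve different purposes. Theorem~\ref{thm:fdr} has the smaller radii and is the natural choice in practice. Theorem~\ref{thm:bonf} has almost the full Bonferroni level, with radii whose constants we have not optimized. Both guarantees are unconditional. Both need an upper bound on the local count, which is easy to obtain in our examples but may be hard for other rules. In model (G), a bound on the noise scale must be known.

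Two questions remain. We have not found the optimal leading constant of the radius in model (I). Also, the local count includes questions whose selection regions have negligible probability. It would be interesting to know whether a valid procedure can adapt to the entropy of the selection under the true distribution instead.

\newpage
\appendix
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Preliminaries}

We use two classical inequalities.

\paragraph{Gaussian isoperimetry \citep{borell,st}}
In model (G), every compact set $A$ with $P(A)>0$ satisfies
\[
P(A^r)\ge\Phi\big(\Phi^{-1}(P(A))+r\big)\qquad(r\ge0).
\]

\paragraph{Bounded differences \citep{mcd}}
Let $f$ be a measurable function of at most $n$ independent variables that changes by at most one when a single variable is changed. For $t\ge0$, each of $P(f\ge\E f+t)$ and $P(f\le\E f-t)$ is at most $\exp(-2t^2/n)$.

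\paragraph{Measurability}
If $A$ is Borel, then $A^r$ is a projection of a Borel set and hence universally measurable. So $K(\cdot,r)$ is universally measurable, and we work with the completion of $P$. Every measurable set can then be approximated in probability from within by compact sets. If $A$ is compact, then $A^r$ is closed in both models. In model (I) this is because $A^r$ is a finite union of cylinders over coordinate projections of $A$.

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:expand}}

\begin{proof}
Write $\rho=\rho(u,\delta)$. We may assume that $P(A)>0$.

\emph{Model (G).} Let $P(A)=\Pb(x)$. By isoperimetry, $P(A^\rho)\ge\Pb(x-\rho)$. If $x\le z_u$, this is at least $\Pb(-z_\delta)=1-\delta$. Suppose that $x>z_u$. Since $\Pb$ is log-concave and $\rho\ge0$, the ratio $\Pb(x-\rho)/\Pb(x)$ is nondecreasing in $x$. It is therefore at least its value at $z_u$, which is $(1-\delta)/u$.

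\emph{Model (I).} We first record a concentration bound. For a product probability measure $Q$ on at most $n$ coordinates and a compact set $B$,
\begin{equation}\label{eq:conc}
Q(B)\ge u\quad\Longrightarrow\quad Q(B^{\rho-1})\ge1-\delta .
\end{equation}
To see this, apply the bounded differences inequality to $f=d(\cdot,B)$. The lower tail at $t=\E f$ gives $u\le\exp\{-2(\E f)^2/n\}$, so $\E f\le\sqrt{(n/2)\log(1/u)}$. The upper tail at $t=\sqrt{(n/2)\log(1/\delta)}$ then gives \eqref{eq:conc}. The implication is trivial when there are no coordinates.

If $P(A)\ge u$, the claim follows from \eqref{eq:conc}. Suppose that $P(A)<u$. For $0\le j\le n$, put
\[
M_j(y_1,\dots,y_j)=P\big((y_1,\dots,y_j,Y_{j+1},\dots,Y_n)\in A\big).
\]
Thus $M_0=P(A)$ and $M_n=\ind_A$. Let $P_{j+1}$ be the distribution of $Y_{j+1}$. Let $\tau$ be the smallest $j\in\{0,\dots,n-1\}$ for which
\[
P_{j+1}\big(\{x:M_{j+1}(Y_1,\dots,Y_j,x)\ge u\}\big)>0,
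\]
and let $\tau=\infty$ if there is none. The event $\{\tau=j\}$ depends only on $Y_1,\dots,Y_j$.

By Fubini's theorem, the event $\{\tau\ge j,\ M_j\ge u\}$ has probability zero for each $1\le j\le n$, where $M_j$ is evaluated at $(Y_1,\dots,Y_j)$. Also $M_0<u$. Hence, almost surely, $M_j<u$ on $\{\tau=j\}$, and $Y\notin A$ on $\{\tau=\infty\}$. It follows that
\begin{equation}\label{eq:stop}
P(A)=\sum_{j=0}^{n-1}\E\big[M_j\ind\{\tau=j\}\big]\le u\,P(\tau<\infty).
\end{equation}

Now fix $(y_1,\dots,y_j)$ for which $\tau=j$, and choose $x$ with $M_{j+1}(y_1,\dots,y_j,x)\ge u$. The section
\[
B=\{(y_{j+2},\dots,y_n):(y_1,\dots,y_j,x,y_{j+2},\dots,y_n)\in A\}
\]
is compact and has probability at least $u$. If $(Y_{j+2},\dots,Y_n)\in B^{\rho-1}$, then $(y_1,\dots,y_j,Y_{j+1},\dots,Y_n)\in A^\rho$, because replacing $Y_{j+1}$ by $x$ costs at most one further change. By \eqref{eq:conc}, the conditional probability of $A^\rho$ given $(y_1,\dots,y_j)$ is at least $1-\delta$. Integrating and summing over $j$ gives $P(A^\rho)\ge(1-\delta)P(\tau<\infty)$. Combining this with \eqref{eq:stop} completes the proof.
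\end{proof}

\subsection{Proof of Theorem~\ref{thm:union}}

\begin{proof}
Write $\rho=\rho(u,\delta)$. For each $s\in\mN$, let $A_s$ be any compact subset of
\[
\{y:s\in\whS(y),\ p_s(y)\le u,\ K(y,\lambda_a\rho)\le k\}.
\]
By inner approximation, it suffices to bound $\sum_sP(A_s)$. Since $p_s$ is valid, $P(A_s)\le u$. Proposition~\ref{prop:expand} then gives
\[
\sum_{s\in\mN}P(A_s)\le\frac u{1-\delta}\sum_{s\in\mN}P(A_s^\rho)
=\frac u{1-\delta}\,\E\sum_{s\in\mN}\ind\{Y\in A_s^\rho\}.
\]
It remains to show that no point lies in more than $ak$ of the sets $A_s^\rho$.

Suppose that $g\in A_s^\rho$ for all $s$ in a set $T$ of size $ak+1$. For each $s\in T$, choose $y_s\in A_s$ with $d(g,y_s)\le\rho$. Every $t\in T$ belongs to $\whS(y_t)$, and $K(y_s,\lambda_a\rho)\le k$. So for each $s\in T$, at most $k$ indices $t\in T$, including $s$ itself, satisfy $d(y_s,y_t)\le\lambda_a\rho$.

Pick an index in $T$, delete these at most $k$ indices, and repeat with the indices that remain. After $a$ rounds at least one index is left. We therefore obtain $a+1$ points $x_0,\dots,x_a$, all within distance $\rho$ of $g$, whose pairwise distances exceed $\lambda_a\rho$.

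For $a=1$ we have $\lambda_a=2$, and this contradicts the triangle inequality. For general $a$ in model (G),
\[
\sum_{i<j}\|x_i-x_j\|^2=(a+1)\sum_i\|x_i-g\|^2-\Big\|\sum_i(x_i-g)\Big\|^2\le(a+1)^2\rho^2 .
\]
There are $a(a+1)/2$ pairs, so one of them has squared distance at most $2(a+1)\rho^2/a=\lambda_a^2\rho^2$. This is again a contradiction.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:e} and Theorem~\ref{thm:fdr}}

\begin{proof}[Proof of Proposition~\ref{prop:e}]
Bound the supremum in \eqref{eq:e} by a sum over steps. Since $u_{ij}\le1/2$, Theorem~\ref{thm:union} applies with $u=u_{ij}$, $\delta=1/2$ and $k=2^j$. It gives
\[
\sum_{s\in\mN}\E e_s\le\sum_{i,j}\frac{2a\,2^ju_{ij}}{\alpha2^i}=\sum_{i,j}v_{ij}\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
The $u_{ij}$ are positive and summable, so the maximum defining $\whu(\ell)$ is attained whenever an eligible step is open. By \eqref{eq:e},
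\begin{equation}\label{eq:pass}
s\in\whS(Y)\text{ and }p_s\le\whu(\ell)\quad\Longrightarrow\quad e_s\ge\frac1{\alpha\ell}.
\end{equation}

For (i), apply \eqref{eq:pass} with $\ell=|R|$ and sum over $s\in R\cap S$. This shows that every $R\in\mathcal R$ satisfies \eqref{eq:closure}. Its false discovery proportion is therefore at most $\alpha e_\mN$, and $\E e_\mN\le1$ by Proposition~\ref{prop:e}.

For (ii), take $p_s=p_s(\theta_s)$ and $\mN=\mS$. By \eqref{eq:pass} with $\ell=|\whS(Y)|$, the proportion of selected confidence sets that miss their targets is at most $\alpha e_\mN$.

For (iii), a false rejection implies $e_\mN\ge1/\alpha$, by \eqref{eq:pass} with $\ell=1$. Markov's inequality gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bonf}}

\begin{proof}
Let $F$ be the error event in the statement. Note that $\beta<1/3$ and
\begin{equation}\label{eq:eps}
\sum_{k\ge1}\varepsilon_k=\frac{\pi^2}{12}\beta^2\le\frac{\alpha^2}{1+\alpha},
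\qquad\frac\beta{1-\beta}=\frac\alpha{1+\alpha}.
\end{equation}
If $P(\whk=k)\le\varepsilon_k$ for every $k$, then $P(F)\le P(\whk<\infty)\le\alpha$ by \eqref{eq:eps}.

Otherwise, let $k$ be the smallest integer with $P(\whk=k)>\varepsilon_k$. Choose a compact set $A\subseteq\{\whk=k\}$ with $P(A)\ge\varepsilon_k$, and put $B=A^{\rho(\varepsilon_k,\varepsilon_k)}$. Proposition~\ref{prop:expand} gives $P(B)\ge1-\varepsilon_k$.

Every $y\in B$ is within distance $\rho(\varepsilon_k,\varepsilon_k)$ of some $y'\in A$. By the definition of $r_k$, the ball of radius $2\rho(\beta/k,\beta)$ around $y$ lies in the ball of radius $r_k$ around $y'$. Hence
\[
K\big(y,2\rho(\beta/k,\beta)\big)\le K(y',r_k)\le k\qquad\text{for all }y\in B .
\]
On $F\cap\{\whk\ge k\}\cap B$, some $s\in\whS(Y)\cap\mN$ has $p_s\le\beta/k$. Theorem~\ref{thm:union}, with $a=1$, $u=\beta/k$ and $\delta=\beta$, bounds the probability of this event by $\beta/(1-\beta)$. By the minimality of $k$ and \eqref{eq:eps},
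\[
P(F)\le P(\whk<k)+P(B^c)+\frac\beta{1-\beta}
\le\sum_{l\le k}\varepsilon_l+\frac\alpha{1+\alpha}\le\alpha .
\]

To bound the radii for a general $k$, put $L=\log(k/\beta)$. Then $\log(1/\beta)\le L$ and $\log(1/\varepsilon_k)=2L+\log2\le3L$. In model (G), the bound $z_u\le\sqrt{2\log(1/u)}$ gives
\[
r_k\le(4\sqrt2+2\sqrt6)\sqrt L\le11\sqrt L .
\]
In model (I), $r_k\le3+(2\sqrt2+\sqrt6)\sqrt{nL}\le3+6\sqrt{nL}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:radius}}

\begin{proof}
Choose $t\in(0,1)$ with $\sqrt2(1-t)>\lambda$ in model (G), or with $(1-t)/2>\lambda$ in model (I). Put $c=z_u$ and $m=\lfloor1/\{2\Pb(tc)\}\rfloor$. As $u\to0$, we have $\log m\sim t^2\log(1/u)$. Fix $\kappa\in(0,t^2)$ and take $u$ so small that $m\ge2$ and $m/2>u^{-\kappa}$.

Given statistics $W_1,\dots,W_m$, define the disjoint regions
\[
B_s=\{W_s\ge c\text{ and }W_l\le tc\text{ for all }l\ne s\},\qquad s=1,\dots,m .
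\]
Select $\{s\}$ on $B_s$, and select nothing elsewhere. Let $p_s=u$ on $B_s$ and $p_s=1$ elsewhere. This p-value is valid if $P(B_s)\le u$.

\emph{Model (G).} Take $D=m$, $\mu=0$ and $W=Y$. Then $P(B_s)=u\,\Phi(tc)^{m-1}$, which lies in $[u/2,u)$ by Bernoulli's inequality and the choice of $m$. Passing from $B_s$ to $B_l$ changes both $W_s$ and $W_l$ by at least $(1-t)c$. So the regions are at distance at least $\sqrt2(1-t)c>r$ from one another, and $K(Y,r)=1$ on their union. That union has probability at least $mu/2>u^{1-\kappa}$.

\emph{Model (I).} Let $Y$ be uniform on $\{-1,1\}^n$, where $n\ge m$ is a power of two. Put $W_s=\langle h_s,Y\rangle/\sqrt n$, where $h_1,\dots,h_m$ are distinct rows of a Hadamard matrix. As $n\to\infty$ with $m$ fixed, $W$ converges in distribution to $N(0,I_m)$ by the Lindeberg central limit theorem. The boundary of each region is a Gaussian null set. Hence, for large $n$, each $P(B_s)$ is less than $u$ and their sum exceeds $u^{1-\kappa}$. Changing one observation changes $W_s$ by at most $2/\sqrt n$. So the regions are at distance at least $(1-t)c\sqrt n/2>r$ from one another, and again $K(Y,r)=1$ on their union.
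\end{proof}

\subsection{Proof of Proposition~\ref{prop:max}}

\begin{proof}
Let $\mS$ be a finite $1/D$-net of the unit sphere. For $y\ne0$, select the point $\widehat s(y)$ of the net that is nearest to $y/\|y\|$, breaking ties in a fixed order. Make any selection at $y=0$. At $\mu=0$,
\[
\langle\widehat s(Y),Y\rangle\ge(1-1/D)\|Y\|=(1+o_P(1))\sqrt D .
\]
Put $r=\sqrt D/3$. If $\|y\|>r$ and $\|y'-y\|\le r$, then $y'\ne0$ and
\[
\Big\|\frac{y'}{\|y'\|}-\frac y{\|y\|}\Big\|\le\frac{2r}{\|y\|},
\qquad\text{so}\qquad
\|\widehat s(y')-\widehat s(y)\|\le\frac{2r}{\|y\|}+\frac2D .
\]
The maximum that defines $q_\gamma(y,r)$ is therefore at most
\[
|\langle\widehat s(y),\xi\rangle|+\Big(\frac{2r}{\|y\|}+\frac2D\Big)\|\xi\| .
\]
Let $\chi_D$ be the $(1-\gamma/2)$-quantile of $\|\xi\|$, so that $\chi_D\sim\sqrt D$. A union bound gives, on the event $\|Y\|>r$, whose probability tends to one,
\[
q_\gamma(Y,r)\le z_{\gamma/4}+\Big(\frac{2r}{\|Y\|}+\frac2D\Big)\chi_D=\Big(\frac23+o_P(1)\Big)\sqrt D .
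\]
Comparing this with the lower bound on $\langle\widehat s(Y),Y\rangle$ proves the claim.
\end{proof}

\end{document}
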